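\documentclass[12pt]{amsart}
\usepackage{geometry,hyperref}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Symmetry for the fourth order Allen-Cahn equation]{A short proof of one-dimensional symmetry and Liouville type results for the fourth order Allen-Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Gibbons type and Liouville type theorems of Bonheure and Hamel for the equation $\Delta^2u-\beta\Delta u=u-u^3$ in $\R^N$, with $\beta\ge\sqrt8$. The equation is rewritten as a scalar, order preserving convolution equation, and both theorems follow from a single sliding lemma that needs no elliptic estimates. The proof covers general nonlinearities. By a separate computation, we also show that every bounded solution satisfies $|u|\le1$, which removes the a priori bounds assumed in the original statements.
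\end{abstract}

\maketitle

\section{Introduction and main results}

This note is about the bounded solutions of
\begin{equation}\label{efk}
\Delta^2u-\beta\Delta u=u-u^3\ \ \text{ in }\R^N,
\end{equation}
where $N\ge1$ and $\beta>0$. This is the fourth order Allen-Cahn equation, or stationary extended Fisher-Kolmogorov equation, which goes back to Dee and van Saarloos~\cite{ds}. Throughout, solutions are of class $C^4$, we write $x=(x',x_N)$ and $e=(0,\dots,0,1)$, and ``uniformly'' means uniformly in $x'\in\R^{N-1}$.

For the second order equation $-\Delta u=u-u^3$, Gibbons' conjecture asserts that a bounded solution with
\begin{equation}\label{limits}
\lim_{x_N\to\pm\infty}u(x',x_N)=\pm1\ \ \text{ uniformly}
\end{equation}
is a function of $x_N$ alone. It was proved in~\cite{bbg,bhm,f}, and an abstract version covering other operators is given in~\cite{fv}. Equation~\eqref{efk} has been studied mostly in dimension one, see~\cite{pt,vdb}. There the value $\beta=\sqrt8$ is critical: for smaller $\beta$, solutions converging to $\pm1$ oscillate around these states. In higher dimensions, Bonheure and Hamel~\cite{bh} proved the analogue of Gibbons' conjecture for $\beta\ge\sqrt8$. Saddle solutions, and layered solutions of related systems, were then constructed in~\cite{bfs} and~\cite{sm}.

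Our purpose is to give a simpler proof of the main theorem of~\cite{bh}, which we obtain in the following form.

\begin{thm}\label{th1}
Let $N\ge1$ and $\beta\ge\sqrt8$. Every bounded solution of~\eqref{efk} satisfying~\eqref{limits} is a strictly increasing function of $x_N$ alone.
\end{thm}

This is \cite[Theorem~1.4]{bh}, where it is assumed in addition that $\|u\|_{L^\infty(\R^N)}<\sqrt5$. (We use the numbering of the arXiv version of~\cite{bh}.) The same argument gives the second theorem of that paper.

\begin{thm}\label{th2}
Let $N\ge1$, $\beta\ge\sqrt8$ and $\ell\in\{-1,1\}$. If a bounded solution $u$ of~\eqref{efk} tends to $\ell$ uniformly as $|x_N|\to+\infty$, then $u\equiv\ell$.
\end{thm}

This is \cite[Theorem~1.5]{bh}, where it is assumed in addition that $\inf u>-1$ if $\ell=1$, and that $\sup u<1$ if $\ell=-1$. Whether the additional assumptions in these two theorems are needed was left open in~\cite{bh}. Neither theorem holds for $0<\beta<\sqrt8$, even when $N=1$, see~\cite{pt}.

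The only earlier proof known to us is that of~\cite{bh}. It splits~\eqref{efk} into a second order system and carries two inequalities through the sliding process, one for $u$ and one for $\Delta u-\lambda u$. This calls for comparison principles for the system in half-spaces, for a strong maximum principle for each component, and for repeated passages to limiting solutions by elliptic estimates. The process is then run a second time for the Liouville theorem, with a one-dimensional front as a barrier.

We invert the operator instead of splitting it. For $\beta\ge\sqrt8$, bounded solutions of~\eqref{efk} satisfy
$$u=K*g(u),\qquad g(s)=\frac{3s-s^3}{2},$$
where $K$ is a positive function with integral $1$. Since $g$ is increasing on $[-1,1]$, there is only one inequality to preserve. The weak comparison principle reduces to the fact that $g$ shortens distances near $\pm1$, and the strong one to the positivity of $K$. No derivative of $u$ appears after this point, no limiting solution is constructed, and Theorem~\ref{th2} does not require the existence of a front.

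Several ingredients are borrowed. The factorization of the operator and the function $g$ are already present in~\cite{bh,bfs}, and the factorization is used in dimension one in~\cite{vdb}. The sliding method is due to Berestycki and Nirenberg~\cite{bn}, and comparing a solution with its oblique translates is the strategy of~\cite{bhm,bh}. Passing to an integral equation to make up for the lack of a maximum principle is familiar from the work of Chen, Li and Ou~\cite{clo} on moving planes. Equations of the form $u=K*g(u)$ on the line occur in neural field theory, where uniqueness and monotonicity of fronts are known~\cite{em,ch}. Finally, the auxiliary function in Lemma~\ref{lemP} is a variant of the $P$-functions of Dunninger~\cite{du} and Schaefer~\cite{sc}. No result of these papers is used in the proofs.

\medbreak
\noindent{\bf Outline.} Section~\ref{sec2} derives the convolution equation. Section~\ref{sec3} shows that bounded solutions of~\eqref{efk} range in $[-1,1]$. Section~\ref{sec4} proves the rigidity results, for the general nonlinearities considered in~\cite{bh}. The original form of Theorem~\ref{th1} needs only Lemmas~\ref{lemK}, \ref{lem5} and~\ref{lemslide} and the proof of Theorem~\ref{th3}. Lemma~\ref{lemP} serves only to remove the additional assumptions.

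\section{The equation in convolution form}\label{sec2}

We work with the more general equation
\begin{equation}\label{gen}
\Delta^2u-\beta\Delta u=f(u)\ \ \text{ in }\R^N,
\end{equation}
where $f$ is continuous on a closed interval containing the range of $u$. Let $\omega>0$ and assume that $\beta\ge2\sqrt\omega$. There are then real numbers $0<a\le b$ with $a+b=\beta$ and $ab=\omega$, and~\eqref{gen} reads
\begin{equation}\label{factor}
(a-\Delta)(b-\Delta)u=ab\,g(u),\qquad\text{where }\ g(s)=s+\frac{f(s)}{\omega}.
\end{equation}
For $c>0$, consider the Bessel kernel
$$G_c(x)=c\int_0^{+\infty}e^{-ct}\,(4\pi t)^{-N/2}e^{-|x|^2/(4t)}\,dt.$$
It is positive, has integral $1$, and its Fourier transform is $c/(c+|\xi|^2)$. Hence $(c-\Delta)(G_c*w)=c\,w$ in the sense of distributions for every $w\in L^\infty(\R^N)$. We set $K=G_a*G_b$, so that
$$K>0\ \ \text{ and }\ \ \int_{\R^N}K=1.$$

\begin{lem}\label{lemK}
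If $\beta\ge2\sqrt\omega$, every bounded solution $u$ of~\eqref{gen} is uniformly continuous and satisfies
\begin{equation}\label{conv}
u=K*g(u)\ \ \text{ in }\R^N.
\end{equation}
In particular,
\begin{equation}\label{average}
\inf_{\R^N}g(u)\le u\le\sup_{\R^N}g(u).
\end{equation}
\end{lem}

\begin{proof}
The function $K*g(u)$ is uniformly continuous, being the convolution of an integrable function with a bounded one. By~\eqref{factor}, the bounded continuous function $d=u-K*g(u)$ solves $(a-\Delta)(b-\Delta)d=0$ in the sense of tempered distributions. The symbol $(a+|\xi|^2)(b+|\xi|^2)$ has no real zero, so $\widehat d=0$ and $d=0$.
\end{proof}

\section{A priori bounds}\label{sec3}

In this section $f(s)=s-s^3$, $\omega=2$ and $\beta\ge\sqrt8$. Thus $ab=2$ and $g(s)=s(3-s^2)/2$. The first lemma is contained in \cite[Corollary~3.8]{bh}, and is immediate from~\eqref{average}.

\begin{lem}\label{lem5}
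If $u$ solves~\eqref{efk} and $M:=\|u\|_{L^\infty(\R^N)}<\sqrt5$, then $M\le1$.
\end{lem}

\begin{proof}
We have $|g|\le1$ on $[-1,1]$, and $|g(s)|<|s|$ for $1<|s|<\sqrt5$. If $M>1$, then $\max_{[-M,M]}|g|<M$, which contradicts~\eqref{average}.
\end{proof}

The hypothesis of this lemma is in fact always satisfied.

\begin{lem}\label{lemP}
Every bounded solution of~\eqref{efk} satisfies $u^4\le27/4$ in $\R^N$.
\end{lem}

\begin{proof}
The $C^2$ function $z=au-\Delta u$ is bounded, since $z=a\,G_b*g(u)$ by~\eqref{conv}. By~\eqref{factor},
$$\Delta u=au-z\ \ \text{ and }\ \ \Delta z=bz-3u+u^3.$$
Set $P=2z^2+u^4$. In $\Delta P$, the gradient terms are nonnegative and the terms in $u^3z$ cancel:
$$\Delta P\ge4z\Delta z+4u^3\Delta u=4bz^2-12uz+4au^4.$$
Now $12uz\le2bz^2+18u^2/b=2bz^2+9au^2$, and $b\ge a$. Therefore
$$\Delta P\ge aP+3a\,(u^4-3u^2)\ge a\Big(P-\frac{27}{4}\Big).$$
For $\epsilon>0$, the function $P(x)-\epsilon|x|^2$ attains its maximum, because $P$ is bounded. At a maximum point, $\Delta P\le2N\epsilon$ and thus $P\le27/4+2N\epsilon/a$. It follows that $P(x)-\epsilon|x|^2\le27/4+2N\epsilon/a$ for every $x$. Letting $\epsilon\to0$ gives $u^4\le P\le27/4$.
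\end{proof}

Since $27/4<25$, the two lemmas yield the following bound. It answers the part of \cite[Open question~3.9]{bh} that concerns $\beta\ge\sqrt8$.

\begin{cor}\label{corbound}
If $\beta\ge\sqrt8$, every bounded solution of~\eqref{efk} ranges in $[-1,1]$.
\end{cor}

\section{Proof of the rigidity results}\label{sec4}

Let $\alpha_-<\alpha_+$ and $0<\delta<\alpha_+-\alpha_-$, and write
$$I=[\alpha_-,\alpha_+],\qquad J_-=[\alpha_-,\alpha_-+\delta],\qquad J_+=[\alpha_+-\delta,\alpha_+].$$
In the whole section, we assume that $f$ is continuous on $I$, that $f(\alpha_\pm)=0$, and that, for some $\omega>0$ with $\beta\ge2\sqrt\omega$,
\begin{equation}\label{hyp}
\left\{\begin{array}{l}
f\text{ is strictly decreasing on }J_-\text{ and on }J_+,\vspace{3pt}\\
g(s)=s+f(s)/\omega\text{ is nondecreasing on }I.
\end{array}\right.
\end{equation}
These are the assumptions of \cite[Theorem~4.1]{bh}, without Lipschitz continuity. We prove two general statements.

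\begin{thm}\label{th3}
Let $u:\R^N\to I$ solve~\eqref{gen}, with $u\to\alpha_\pm$ uniformly as $x_N\to\pm\infty$. Then $u$ is a strictly increasing function of $x_N$ alone.
\end{thm}

\begin{thm}\label{th4}
Let $u:\R^N\to I$ solve~\eqref{gen}, with $u\to\alpha_+$ uniformly as $|x_N|\to+\infty$. Then $v\le u$ for every solution $v:\R^N\to I$ of~\eqref{gen} such that $v\to\alpha_-$ uniformly as $x_N\to-\infty$. In particular, if~\eqref{gen} has a one-dimensional solution $\phi:\R\to I$ with $\phi(\pm\infty)=\alpha_\pm$, then $u\equiv\alpha_+$.
\end{thm}

\begin{rem}{\rm
Theorem~\ref{th4} contains \cite[Theorem~4.3]{bh}. There $f$ is defined on $\R$ and is negative on $(\alpha_+,+\infty)$, and $u$ is a bounded solution with $\inf u>\alpha_-$. Such a solution ranges in $I$: if $M:=\sup u>\alpha_+$, then $g<M$ on $[\alpha_-,M]$, which contradicts~\eqref{average}. The case of the limit $\alpha_-$ follows by changing $u$ into $-u$ and $f(s)$ into $-f(-s)$.}
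\end{rem}

We first deduce the results of the introduction.

\begin{proof}[Proof of Theorems~$\ref{th1}$ and~$\ref{th2}$]
The function $f(s)=s-s^3$ satisfies~\eqref{hyp} with $\alpha_\pm=\pm1$, $\delta=1/3$ and $\omega=2$. Moreover, $|u|\le1$ by Corollary~\ref{corbound} (or by Lemma~\ref{lem5} alone, if $\|u\|_{L^\infty(\R^N)}<\sqrt5$ is assumed). Theorem~\ref{th1} is thus a special case of Theorem~\ref{th3}.

In Theorem~\ref{th2}, we may assume that $\ell=1$, since $f$ is odd. Theorem~\ref{th4} with $v=-u$ gives $u\ge0$, whence $g(u)\ge u\ge0$. Choose $A>0$ such that $u\ge1/2$ for $|x_N|\ge A$. For $|x_N|\le A$, equation~\eqref{conv} gives $u(x)\ge\frac12\int_{\{y_N\ge2A\}}K(y)\,dy$. Hence $m:=\inf u\in(0,1]$. By~\eqref{average}, $m\ge g(m)=m+(m-m^3)/2$, and so $m=1$.
\end{proof}

Theorems~\ref{th3} and~\ref{th4} both rest on the next lemma. It says that if $v\le u$ fails, then $v$ agrees with a vertical translate of $u$, asymptotically along a sequence of points in a slab.

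\begin{lem}\label{lemslide}
Let $u,v:\R^N\to I$ solve~\eqref{gen}, with $u\to\alpha_+$ as $x_N\to+\infty$ and $v\to\alpha_-$ as $x_N\to-\infty$, uniformly. If $v>u$ at some point, then there are $\tau>0$ and a sequence of points $y_n\in\R^N$ with bounded last coordinates such that
\begin{equation}\label{contact}
\lim_{n\to+\infty}\big(u(y_n+x+\tau e)-v(y_n+x)\big)=0\ \ \text{ for every }x\in\R^N.
\end{equation}
\end{lem}

\begin{proof}
Fix $A>0$ such that $u\in J_+$ for $x_N\ge A$ and $v\in J_-$ for $x_N\le-A$. Set
$$u_t=u(\cdot+te)\ \ \text{ and }\ \ T=\{t\ge0:\ v>u_t\text{ at some point}\}.$$
By Lemma~\ref{lemK},
\begin{equation}\label{diff}
v-u_t=K*\big(g(v)-g(u_t)\big)\ \ \text{ for all }t.
\end{equation}

\medbreak
{\it Step 1: for each $t\in T$, there is a point $y$ with $v(y)>u_t(y)$ and $-A\le y_N\le A-t$.} Let $m=\sup(v-u_t)>0$ and
$$m'=\max\big\{g(s)-g(r):\ (r,s)\in J_-^2\cup J_+^2,\ \ 0\le s-r\le m\big\}.$$
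By~\eqref{hyp}, $g(s)-g(r)<s-r$ whenever $r<s$ both lie in $J_-$ or both lie in $J_+$. The maximum is taken over a compact set, so $0\le m'<m$.

Suppose that the claim fails. Then each point $y$ with $v(y)>u_t(y)$ satisfies either $y_N<-A$ or $y_N+t>A$. In the first case $v(y)\in J_-$, so the smaller value $u_t(y)$ is in $J_-$ too. In the second case $u_t(y)\in J_+$, so the larger value $v(y)$ is in $J_+$ too. In both cases $g(v(y))-g(u_t(y))\le m'$. At all other points $g(v)-g(u_t)\le0\le m'$, since $g$ is nondecreasing. Now~\eqref{diff} gives $m\le m'$, a contradiction.

\medbreak
{\it Step 2: conclusion.} The set $T$ contains $0$, is open in $[0,+\infty)$ by continuity, and is contained in $[0,2A]$ by Step~1. Hence $\tau:=\sup T$ is positive and does not belong to $T$, that is, $v\le u_\tau$. Take $t_n\in T$ with $t_n\to\tau$, and let $y_n$ be the corresponding points given by Step~1. Their last coordinates lie in $[-A,A]$ and, since $u$ is uniformly continuous,
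$$0\le u_\tau(y_n)-v(y_n)\le u_\tau(y_n)-u_{t_n}(y_n)\to0.$$
The functions $w_n=g(u_\tau(y_n+\cdot))-g(v(y_n+\cdot))$ are nonnegative and uniformly bounded, and~\eqref{diff} gives
$$u_\tau(y_n+x)-v(y_n+x)=\int_{\R^N}K(x-y)\,w_n(y)\,dy.$$
We have just seen that this integral tends to $0$ when $x=0$. As $K>0$, a subsequence of $(w_n)$ tends to $0$ almost everywhere. Along this subsequence, the integral tends to $0$ for every $x$ by dominated convergence, and~\eqref{contact} follows.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th3}$]
Let $h\in\R^N$ with $h_N\ge0$. We claim that $u(\cdot-h)\le u$. Otherwise Lemma~\ref{lemslide} applies with $v=u(\cdot-h)$. The vector $k=h+\tau e$ then has $k_N>0$, and~\eqref{contact}, with $x+h$ in place of $x$, becomes
$$u(y_n+x+k)-u(y_n+x)\to0\ \ \text{ for every }x\in\R^N.$$
Fix an integer $j\ge1$ and add these relations for $x=-jk,\dots,(j-1)k$. We obtain
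$$u(y_n+jk)-u(y_n-jk)\to0\ \ \text{ as }n\to+\infty.$$
But if $j$ is large enough, the left-hand side exceeds $(\alpha_+-\alpha_-)/2$ for all $n$, because $k_N>0$ and the last coordinates of the $y_n$ are bounded. This proves the claim.

Applied to $h$ and $-h$ with $h_N=0$, the claim shows that $u$ depends only on $x_N$. Applied to $h=te$ with $t>0$, it gives $u\le u_t:=u(\cdot+te)$, and so $g(u)\le g(u_t)$. If $u_t-u=K*(g(u_t)-g(u))$ vanished at one point, then $g(u_t)\equiv g(u)$ and thus $u_t\equiv u$. This is incompatible with the limits of $u$. Hence $u$ is strictly increasing in $x_N$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th4}$]
If $v>u$ at some point, Lemma~\ref{lemslide} applies. Take $x=-je$ in~\eqref{contact}. If $j$ is large enough, the difference in~\eqref{contact} exceeds $(\alpha_+-\alpha_-)/2$ for all $n$, since $u\to\alpha_+$ and $v\to\alpha_-$ uniformly as $x_N\to-\infty$. This contradiction shows that $v\le u$. For the last assertion, take $v(x)=\phi(x_N+t)$ and let $t\to+\infty$.
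\end{proof}

\end{document}
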